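\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Rd}{\Rr^d}
\newcommand{\Md}{\mathbb{M}^d}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lin}{\operatorname{lin}}

\title{On few-distance sets in strictly convex Minkowski spaces
\footnote{2020 Mathematics Subject Classification: 52C10, 52A21.}}
\author{Claude}
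\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let a finite set determine at most $k$ nonzero distances in a real normed space of dimension $d$. Swanepoel conjectured that the set has at most $(k+1)^d$ points. We prove this for every strictly convex norm, provided that $k$ exceeds a threshold depending only on $d$. In fact, the set has at most $C_dk^{d-\delta_d}$ points, where $C_d$ and $\delta_d>0$ do not depend on the norm, and it is enough to assume that the unit ball has no facet. Thus, in every dimension, strict convexity forces $n$ points to determine polynomially more than the $n^{1/d}$ distances of the cubic grid in the maximum norm. A construction shows that $\delta_d$ cannot be replaced by a number larger than $2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Swanepoel's conjecture \cite{Sw99} asserts that a set with at most $k$ nonzero distances in a $d$-dimensional normed space has at most $(k+1)^d$ points. The grid $\{0,1,\dots,k\}^d$ in the maximum norm attains this value. The case $k=1$ was deduced by Petty \cite{Pe} and Soltan \cite{So} from a theorem of Danzer and Gr\"unbaum \cite{DaGr}. Swanepoel \cite{Sw99} proved the conjecture for $d=2$ and for the maximum norm, and he gave a general bound which is polynomial in $k$, of degree exponential in $d$. For fixed $d\geq3$ and large $k$, the best published general bound that we know of is Polyanskii's $k^{O(3^dd)}$ \cite{Po}. For further background see the survey \cite{Sw18}.

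Read in the other direction, this is Erd\H{o}s's problem \cite{Er} on the least number of distinct distances among $n$ points, posed for an arbitrary norm. The grid has about $n^{1/d}$ distances, and it owes this to the facets of the cube. So it is natural to ask whether strict convexity forces a larger exponent. In the plane it does: the crossing number method of Sz\'ekely \cite{Sz} gives $\Omega(n^{2/3})$ distances, and stronger planar estimates can be found in \cite{Ga} and \cite{MaSh}. For $d\geq3$, the order of magnitude is $n^{2/d}$ in Euclidean space according to the recent preprint \cite{OAI}, and Alon, Buci\'c, and Sauermann \cite{ABS} showed that it is $n$ for a Baire typical norm. The planar methods do not carry over to arbitrary strictly convex norms in higher dimensions, since many congruent spheres of such a norm can have many points in common. Moreover, the continuous version of the question has a negative answer: Bishop, Drillick, and Ntalampekos \cite{BDN} found strictly convex norms on $\Rd$ for which a set of Hausdorff dimension $d$ has a distance set of measure zero. In this paper we answer the discrete question affirmatively in all dimensions. This proves Swanepoel's conjecture for strictly convex norms and all large $k$.

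Throughout, $\K\subset\Rd$ is a convex body symmetric about the origin $\oo$, and $\Md_{\K}$ stands for the Minkowski space with unit ball $\K$ and norm $\|\cdot\|_{\K}$. The cardinality of a finite set $A$ is written as $|A|$. We need the following two notions.

\begin{definition}
Let $k$ be a positive integer. A finite set $A\subset\Rd$ is a {\rm $k$-distance set} in $\Md_{\K}$ if $\|\x-\y\|_{\K}$ takes at most $k$ values on the pairs of distinct points $\x,\y\in A$. It is a {\rm locally $k$-distance set} if, for each fixed $\y\in A$, the distance $\|\x-\y\|_{\K}$ takes at most $k$ values on the points $\x\in A\setminus\{\y\}$.
\end{definition}

\begin{definition}
A {\rm facet} of $\K$ is a $(d-1)$-dimensional intersection of $\K$ with one of its supporting hyperplanes. The body $\K$ is {\rm strictly convex} if its boundary contains no segment.
\end{definition}

Every $k$-distance set is a locally $k$-distance set, and for $d\geq2$ a strictly convex body has no facet. Our main result is the following.

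\begin{theorem}\label{main}
Let $d\geq2$ and
$$\delta_d:=\frac{1}{1+2d+(2d)^2+\dots+(2d)^d}.$$
There is a constant $C_d$, depending only on $d$, such that if $\K\subset\Rd$ has no facet and $A$ is a locally $k$-distance set in $\Md_{\K}$, then
\begin{equation}\label{main-1}
|A|\leq C_d\,k^{d-\delta_d}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For every $d\geq2$ there are positive constants $k_0(d)$ and $c_d$ such that the following hold whenever $\K\subset\Rd$ has no facet, in particular whenever $\K$ is strictly convex.

\noindent{\bf (i)} If $k\geq k_0(d)$, then every $k$-distance set in $\Md_{\K}$ has fewer than $(k+1)^d$ points.

\noindent{\bf (ii)} Among any $n\geq2$ points of $\Md_{\K}$ there is one from which the others have at least $c_d\,n^{1/(d-\delta_d)}$ distinct distances.
\end{corollary}

\begin{remark}
The grid shows that (\ref{main-1}) fails for the cube. Nevertheless, it holds with one and the same constant for strictly convex bodies arbitrarily close to the cube. Swanepoel's conjecture is not settled here for bodies with facets, nor for $k<k_0(d)$.
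\end{remark}

The proof of Theorem~\ref{main} borrows several classical devices. Passing repeatedly to the most populated sphere about a point is Erd\H{o}s's argument \cite{Er}. Distinguishing thin annuli with many distances from those with few goes back to Moser's planar argument \cite{Mo}. Partitions into finitely many cones were applied to $k$-distance sets in \cite{Sw99}, and nearest neighbours within cones were used by Yao \cite{Ya}. The main new ingredient is Lemma~\ref{key}, which turns the absence of facets into an estimate involving no modulus of convexity.

We do not expect the value of $\delta_d$ to be optimal. The next theorem limits the possible improvement, uniformly in the dimension. For $k=1$, the acute sets of Gerencs\'er and Harangi \cite{GeHa} give $2^{d-1}+1$ equidistant points in a suitable strictly convex space (see \cite{Sw18} for the connection).

\begin{theorem}\label{example}
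For all integers $d\geq3$ and $k\geq2$ there is a strictly convex $\oo$-symmetric body $\K\subset\Rd$ with $C^\infty$ boundary such that $\Md_{\K}$ contains a $k$-distance set $A$ with
\begin{equation}\label{main-2}
|A|\geq\left(\frac{k}{16\log_2k}\right)^{d-2}.
\end{equation}
\end{theorem}

\begin{remark}
By Theorem~\ref{example}, the exponent in (\ref{main-1}) cannot be lowered below $d-2$. We have not determined the best exponent.
\end{remark}

The following three sections contain the proofs.

\section{Proof of Theorem~\ref{main}}

Fix $\K$, $k$, and a nonempty set $A$ as in the theorem. We write $\|\cdot\|$ both for $\|\cdot\|_{\K}$ and for the dual norm on linear functionals. The notation $U\ll V$ means that $U\leq CV$ with $C$ depending only on $d$. Put
$$t:=2d,\qquad a_0:=\frac{5^{-2d}}{36d},\qquad \eta:=\frac{5^{-d}a_0}{4},\qquad T:=\left(1+\frac4\eta\right)^d.$$
We often use the standard volume estimate: in a $d$-dimensional normed space, a ball of radius $R$ contains at most $(1+4R/\varepsilon)^d$ points with pairwise distances larger than $\varepsilon/2$. Hence the ball can be partitioned into at most that many sets of diameter at most $\varepsilon$.

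For each $\vv\neq\oo$ choose a linear functional $J(\vv)$ with $\|J(\vv)\|=1$ and $J(\vv)(\vv)=\|\vv\|$. Then
\begin{equation}\label{convexity}
J(\w)(\vv-\w)\leq\|\vv\|-\|\w\|\leq J(\vv)(\vv-\w)
\end{equation}
for all $\vv,\w\neq\oo$. In particular, if $\x,\x'\neq\y$ and $\|f-J(\x'-\y)\|\leq\eta$, then
\begin{equation}\label{sphere}
f(\x-\x')\leq\|\x-\y\|-\|\x'-\y\|+\eta\|\x-\x'\|.
\end{equation}

We call a set $X$ {\it $f$-flat} if $|f(\x-\x')|\leq\eta\|\x-\x'\|$ for all $\x,\x'\in X$. For $0<a\leq1$, we call the functionals $f_1,\dots,f_j$ {\it $a$-independent} if they have norm $1$ and $\|\sum_i c_if_i\|\geq a\sum_i|c_i|$ for all real $c_1,\dots,c_j$. This forces $j\leq d$. The empty system is $1$-independent.

The plan is as follows. At the cost of a factor of order $k$ in cardinality, a subset of $A$ can be made flat in one more direction, and after $d$ such steps a single point remains. We show that one of the $d$ directions can be obtained at a polynomially smaller cost.

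\subsection{Flat subsets}

\begin{lemma}\label{linear}
Let $f_1,\dots,f_j$ be $a$-independent.

\noindent{\bf (i)} If $\|\uu\|=\|f\|=f(\uu)=1$ and $|f_i(\uu)|\leq a/4$ for all $i$, then $f_1,\dots,f_j,f$ are $(a/5)$-independent.

\noindent{\bf (ii)} If $I$ is a proper subset of $\{1,\dots,j\}$, $\|g\|=1$, and $\dist(g,\lin\{f_i\mid i\in I\})\geq1/4$, then for some index $i_0\notin I$ the system obtained by replacing $f_{i_0}$ with $g$ is $\frac{a^2}{36d}$-independent.
\end{lemma}

\begin{proof}
(i) Let $h=\sum_ic_if_i+cf$ and $s=\sum_i|c_i|$. Evaluating at $\uu$ gives $|c|\leq\|h\|+as/4$. Also $as\leq\|h\|+|c|$. Hence $as\leq\frac83\|h\|$ and $|c|\leq\frac53\|h\|$, and so $s+|c|\leq5\|h\|/a$.

(ii) Put $b:=a/(12d)$ and $E_i:=\lin\{f_l\mid l\neq i\}$. Suppose that for each $i\notin I$ there is $h_i\in E_i$ with $\|g-h_i\|<b$, and let $h=\sum_lc_lf_l$ be one of these functionals. For $i\notin I$, the coefficient of $f_i$ in $h-h_i$ is $c_i$, whence $|c_i|<2b/a$. Deleting these terms from $h$, we get
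$$\dist(g,\lin\{f_i\mid i\in I\})<b+\frac{2db}{a}\leq\frac14,$$
a contradiction. Thus $\dist(g,E_{i_0})\geq b$ for some $i_0\notin I$. Now let $h'=\sum_{l\neq i_0}c'_lf_l+c'g$ be arbitrary. Then $|c'|\leq\|h'\|/b$ and $a\sum_l|c'_l|\leq\|h'\|+|c'|\leq2\|h'\|/b$. Therefore $\sum_l|c'_l|+|c'|\leq3\|h'\|/(ab)=36d\|h'\|/a^2$.
\end{proof}

\begin{lemma}\label{flat}
If $f_1,\dots,f_j$ are $(5^{-j}a_0)$-independent and $X\subseteq A$ is $f_i$-flat for all $i$, then
$$|X|\leq(2Tk)^{d-j}.$$
In particular, this holds for $a_0$-independent functionals.
\end{lemma}

\begin{proof}
We use downward induction on $j$, and we may assume that $|X|\geq2$. Fix $\y\in X$. Partition $X\setminus\{\y\}$ into at most $Tk$ classes so that on each class $\|\x-\y\|$ is constant and $J(\x-\y)$ stays in a set of diameter at most $\eta$. Take a class $X'$ and a point $\x_0\in X'$, and put
$$f:=J(\x_0-\y),\qquad \uu:=\frac{\x_0-\y}{\|\x_0-\y\|}.$$
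By flatness, $|f_i(\uu)|\leq\eta\leq5^{-j}a_0/4$. So $f_1,\dots,f_j,f$ are $(5^{-j-1}a_0)$-independent by Lemma~\ref{linear}(i). For $j=d$ this is impossible, and hence $|X|\leq1$ in that case. For $j<d$, the class $X'$ is $f$-flat by (\ref{sphere}), and the induction hypothesis gives
$$|X|\leq1+Tk\,(2Tk)^{d-j-1}\leq(2Tk)^{d-j}.\qedhere$$
\end{proof}

\subsection{Surrounded points}

We recall the quantitative Steinitz theorem of B\'ar\'any, Katchalski, and Pach \cite{BKP}.

\begin{theorem}\label{Steinitz}
For every $d$ there is $\sigma_d>0$ with the following property. If the convex hull of a finite set $Q$ in Euclidean $d$-space contains the unit ball centered at $\oo$, then the convex hull of at most $2d$ points of $Q$ contains the concentric ball of radius $\sigma_d$.
\end{theorem}

Put $\beta:=\sigma_d\eta/(2\sqrt d)$. We say that the points $\y_1,\dots,\y_t\neq\y_0$, with repetitions allowed, {\it surround} $\y_0$ if the unit vectors $\uu_i:=(\y_i-\y_0)/\|\y_i-\y_0\|$ satisfy
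\begin{equation}\label{surround}
\max_{1\leq i\leq t}h(\uu_i)\geq\beta\|h\|\quad\text{for every linear functional } h.
\end{equation}
The next lemma assigns a scale to each point. At that scale the point is surrounded, and below it a fixed proportion of $A$ is flat.

\begin{lemma}\label{scale}
There exist a set $X_0\subseteq A$ with $|X_0|\geq|A|/T$, a functional $g_0$ of norm $1$, and a function $r:X_0\to(0,\infty]$ with the following properties.

\noindent{\bf (i)} If $\x,\x'\in X_0$ and $\|\x-\x'\|<\min\{r(\x),r(\x')\}$, then $|g_0(\x-\x')|\leq\eta\|\x-\x'\|$.

\noindent{\bf (ii)} If $\y\in X_0$ and $r(\y)<\infty$, then $\y$ is surrounded by $t$ points of $A$ at distance at most $r(\y)$ from $\y$.
\end{lemma}

\begin{proof}
Choose a set $\mathcal G$ of at most $T$ functionals of norm $1$ such that every functional of norm $1$ is within $\eta/2$ of one of them. For $\y\in A$ and $g\in\mathcal G$ let
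$$r_g(\y):=\min\{\|\z-\y\|\ \mid\ \z\in A,\ g(\z-\y)>\eta\|\z-\y\|\},\qquad r(\y):=\max_{g\in\mathcal G}r_g(\y),$$
where $\min\emptyset:=\infty$. For some $g_0\in\mathcal G$, the set $X_0:=\{\y\in A\mid r(\y)=r_{g_0}(\y)\}$ has at least $|A|/T$ points. Property (i) follows from the definitions of $r_{g_0}(\x)$ and $r_{g_0}(\x')$.

Let $r(\y)<\infty$. For each $g\in\mathcal G$ take a point $\z_g$ at which the minimum $r_g(\y)$ is attained, and let $Q$ consist of the vectors $(\z_g-\y)/\|\z_g-\y\|$. Every functional of norm $1$ exceeds $\eta/2$ somewhere on $Q$, and so $\conv Q\supseteq\frac\eta2\K$. By John's theorem \cite{Jo}, there is an $\oo$-symmetric ellipsoid $\mathbf E$ with $\mathbf E\subseteq\K\subseteq\sqrt d\,\mathbf E$. Apply Theorem~\ref{Steinitz} with $\frac\eta2\mathbf E$ as the unit ball. It gives at most $t$ points of $Q$ whose convex hull contains $\beta\K$, and this is (\ref{surround}).
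\end{proof}

On one sphere, (\ref{sphere}) yields one direction of flatness. We now show that a surrounded center yields two. This is the only place where we use that $\K$ has no facet.

\begin{lemma}\label{key}
Let $\y_1,\dots,\y_t$ surround $\y_0$, and let $X$ be a nonempty finite set such that $\|\x-\y_i\|=\rho_i$ for all $\x\in X$ and $0\leq i\leq t$, where $\rho_0\geq2\max_i\|\y_i-\y_0\|$. Then there exist $X'\subseteq X$ with $|X|\ll|X'|$, a point $\x_0\in X'$, and a functional $g$ of norm $1$ such that, with $f:=J(\x_0-\y_0)$, the set $X'$ is both $f$-flat and $g$-flat, and
\begin{equation}\label{transversal}
\dist(g,\lin\{f\})\geq\frac14 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda_i:=\|\y_i-\y_0\|$. As $\rho_0\geq2\lambda_i$, no $\y_i$ lies in $X$. For $\x\in X$ let
$$F_i(\x):=J(\x-\y_i),\qquad \kappa(\x):=\max_{1\leq i\leq t}\|F_i(\x)-F_0(\x)\|.$$

First, $\kappa(\x)>0$. Indeed, suppose that all the $F_i(\x)$ are equal to one functional $F$. Then every convex combination $\z=\sum_{i=0}^t\mu_i(\x-\y_i)$ satisfies
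$$\|\z\|\leq\sum_{i=0}^t\mu_i\|\x-\y_i\|=F(\z)\leq\|\z\|.$$
By (\ref{surround}) the vectors $\uu_i$ span $\Rd$, so these points $\z$ fill a set with nonempty interior. This set lies in the cone over the face $\K\cap\{F=1\}$. Hence that face is a facet, a contradiction.

Second, we locate the functionals $F_0(\x)$. For $\x,\x'\in X$ and $1\leq i\leq t$, two applications of (\ref{convexity}) give
$$F_i(\x)(\uu_i)\leq\frac{\rho_0-\rho_i}{\lambda_i}\leq F_0(\x')(\uu_i).$$
Hence $(F_0(\x)-F_0(\x'))(\uu_i)\leq(F_0(\x)-F_i(\x))(\uu_i)\leq\kappa(\x)$, and (\ref{surround}) yields
\begin{equation}\label{location}
\|F_0(\x)-F_0(\x')\|\leq\frac{\kappa(\x)}{\beta}.
\end{equation}
Put $\kappa:=\min_{\x\in X}\kappa(\x)$, so that $0<\kappa\leq2$. Using (\ref{location}) with a point $\x$ at which this minimum is attained, we see that all the functionals $F_0(\x')$, $\x'\in X$, lie in one ball of radius $\kappa/\beta$.

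Third, for each $\x\in X$ choose $i$ with $\|F_i(\x)-F_0(\x)\|=\kappa(\x)$, and put
$$G(\x):=\frac{F_i(\x)-F_0(\x)}{\kappa(\x)}.$$
Then $\|G(\x)\|=1$, and $F_0(\x)+\kappa G(\x)$ is a convex combination of $F_0(\x)$ and $F_i(\x)$. Since $X$ lies on a sphere about each of $\y_0,\dots,\y_t$, it follows from (\ref{convexity}) that
\begin{equation}\label{signs}
\big(F_0(\x)+\kappa G(\x)\big)(\x-\x')\geq0\geq F_0(\x')(\x-\x')\quad\text{for all }\x,\x'\in X.
\end{equation}
Partition $X$ into at most $\left(1+\frac{8}{\beta\eta}\right)^d\left(1+\frac8\eta\right)^d$ classes, on each of which
$$\|F_0(\x)-F_0(\x')\|\leq\frac{\eta\kappa}{2}\quad\text{and}\quad\|G(\x)-G(\x')\|\leq\frac\eta2 .$$
Note that the number of classes does not depend on $\kappa$. Let $X'$ be a largest class, fix $\x_0\in X'$, and put $f:=F_0(\x_0)$ and $g:=G(\x_0)$. As $\eta\kappa/2\leq\eta$, the set $X'$ is $f$-flat by (\ref{sphere}). For $\x,\x'\in X'$, inequality (\ref{signs}) gives
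$$\kappa\,G(\x)(\x-\x')\geq-\big(F_0(\x)-F_0(\x')\big)(\x-\x')\geq-\frac{\eta\kappa}{2}\|\x-\x'\|.$$
Dividing by $\kappa$ and replacing $G(\x)$ with $g$, we obtain $g(\x-\x')\geq-\eta\|\x-\x'\|$. The roles of $\x$ and $\x'$ can be interchanged, so $X'$ is $g$-flat.

Finally, we check (\ref{transversal}). Write $g=(F-f)/\|F-f\|$, where $F=J(\x_0-\y_i)$ for some $i$. It suffices to show that $\|F-\tau f\|\geq\frac14\|F-f\|$ for all real $\tau$. If $\tau\geq0$, then $|1-\tau|\leq\|F-\tau f\|$, whence $\|F-f\|\leq2\|F-\tau f\|$. Now let $\tau<0$. We have $F(\x_0-\y_0)\geq\rho_i-\lambda_i\geq\rho_0-2\lambda_i\geq0$, so evaluating at $(\x_0-\y_0)/\rho_0$ gives $\|F-\tau f\|\geq|\tau|$. Also $\|F-\tau f\|\geq1-|\tau|$. Therefore $\|F-\tau f\|\geq\frac12\geq\frac14\|F-f\|$.
\end{proof}

\subsection{The iteration}

Write $\delta:=\delta_d$, and let $S_j:=k^{\delta(1+t+\dots+t^{d-j})}$ for $0\leq j\leq d$. Then
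\begin{equation}\label{thresholds}
k=S_0\geq S_1\geq\dots\geq S_d=k^\delta\qquad\text{and}\qquad S_j=k^\delta S_{j+1}^t\quad(0\leq j<d).
\end{equation}
Take $X_0$, $g_0$, and $r$ from Lemma~\ref{scale}. At stage $j$ of the iteration we have a nonempty set $X_j\subseteq X_0$, a $5^{-j}$-independent system $f_1,\dots,f_j$, and numbers $M_i\geq S_i$ for $1\leq i\leq j$, such that
\begin{itemize}
\item[(a)] $|A|\ll|X_j|\prod_{i=1}^j(k/M_i)$;
\item[(b)] $|f_i(\x-\x')|\leq\eta\big(\|\x-\x'\|+\min_{\z\in X_j}r(\z)\big)$ for all $\x,\x'\in X_j$ and $1\leq i\leq j$;
\item[(c)] for each $1\leq i\leq j$, the set $X_j$ can be partitioned into at most $M_i$ sets that are $f_i$-flat.
\end{itemize}
These conditions hold for $j=0$. We show that at stage $j$ either (\ref{main-1}) follows or we can pass to stage $j+1$. There is no stage $d+1$, since the functionals are linearly independent. So this proves the theorem, and all implied constants depend only on $d$.

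Choose $\y_0\in X_j$ at which $r$ is minimal on $X_j$. Put $R:=r(\y_0)$ and
$$Z:=\{\x\in X_j\mid\|\x-\y_0\|\geq2R\}.$$
If $R=\infty$, then $Z=\emptyset$.

\medskip
\noindent{\bf Case 1: $|Z|\leq\frac12|X_j|$.}
If $R=\infty$, put $X':=X_j$. Otherwise, partition $X_j\setminus Z$ into at most $17^d$ sets of diameter at most $R/2$, and let $X'$ be a largest one. In both situations $|X_j|\ll|X'|$, and $X'$ is $g_0$-flat by Lemma~\ref{scale}(i).

If $j=0$, then Lemma~\ref{flat} gives $|A|\ll k^{d-1}$. Let $j\geq1$. By Lemma~\ref{linear}(ii) with $I=\emptyset$ and $a=5^{-d}$, there is $i_0$ such that $g_0$ and the $f_i$ with $i\neq i_0$ form an $a_0$-independent system of $j$ functionals. Split $X'$ by the common refinement of the partitions in (c) for $i\neq i_0$, and apply Lemma~\ref{flat} to each part. This gives $|X'|\ll k^{d-j}\prod_{i\neq i_0}M_i$. By (a) and (\ref{thresholds}),
$$|A|\ll\frac{k^d}{M_{i_0}}\leq\frac{k^d}{S_d}=k^{d-\delta}.$$

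\medskip
\noindent{\bf Case 2: $|Z|>\frac12|X_j|$.}
Now $R<\infty$. For $\x\in Z$, condition (b) gives
$$|f_i(\x-\y_0)|\leq\frac32\eta\|\x-\y_0\|\leq\frac{5^{-j}}{4}\|\x-\y_0\|.$$
Thus, by Lemma~\ref{linear}(i),
\begin{equation}\label{new}
f_1,\dots,f_j,\,J(\x-\y_0)\ \text{ are $5^{-j-1}$-independent for every }\x\in Z.
\end{equation}
In particular, $j<d$. By Lemma~\ref{scale}(ii), there are points $\y_1,\dots,\y_t\in A$ within distance $R$ of $\y_0$ that surround $\y_0$. Let $D$ be the set of all nonzero distances from $\y_0,\dots,\y_t$ to points of $A$, so that $|D|\leq(t+1)k$. For integers $m$ put
$$Z_m:=\{\x\in Z\mid mR\leq\|\x-\y_0\|<(m+1)R\},\qquad w_m:=\big|D\cap[(m-1)R,(m+2)R)\big|.$$
Each of the $t+1$ distances $\|\x-\y_i\|$ takes at most $w_m$ values on $Z_m$, and $\sum_mw_m\leq3(t+1)k$. Hence we can fix $m$ such that $Z_m\neq\emptyset$ and, with $w:=w_m$,
\begin{equation}\label{annulus}
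|X_j|\ll\frac{k}{w}\,|Z_m|.
\end{equation}

\smallskip
\noindent{\bf Case 2a: $w\geq S_{j+1}$.}
Partition $Z_m$ into at most $T\lceil1/\eta\rceil$ classes, on each of which $\|\x-\y_0\|$ varies by at most $\eta R$ and $J(\x-\y_0)$ stays in a set of diameter at most $\eta$. Let $X_{j+1}$ be a largest class. Fix $\x_0\in X_{j+1}$, and put $f_{j+1}:=J(\x_0-\y_0)$ and $M_{j+1}:=w$.

The required independence is (\ref{new}), and (a) follows from (\ref{annulus}). For $i\leq j$, conditions (b) and (c) are inherited by nonempty subsets. For $i=j+1$, condition (b) follows from (\ref{sphere}), because $r\geq R$ on $X_{j+1}$. The distance $\|\x-\y_0\|$ has at most $w$ level sets in $X_{j+1}$, and they are $f_{j+1}$-flat by (\ref{sphere}), which gives (c). So we have reached stage $j+1$.

\smallskip
\noindent{\bf Case 2b: $w<S_{j+1}$.}
There is a set $X\subseteq Z_m$ with $|X|\geq|Z_m|/w^{t+1}$ on which all the distances $\|\x-\y_i\|$, $0\leq i\leq t$, are constant. Since $X\subseteq Z$, Lemma~\ref{key} applies. Let $X'$, $f$, and $g$ be as in that lemma. By (\ref{annulus}),
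\begin{equation}\label{cost}
|X_j|\ll k\,w^t\,|X'|\leq k\,S_{j+1}^t\,|X'|.
\end{equation}

Suppose that $j=0$. If $h=c_1f+c_2g$, then (\ref{transversal}) gives $|c_2|\leq4\|h\|$, and so $|c_1|\leq5\|h\|$. Thus $f,g$ are $\frac19$-independent, and $|X'|\ll k^{d-2}$ by Lemma~\ref{flat}. By (\ref{cost}) and (\ref{thresholds}) we get $|A|\ll k^{d-1}S_1^t=k^{d-\delta}$.

Suppose that $j\geq1$. By (\ref{new}), the system $f_1,\dots,f_j,f$ is $5^{-d}$-independent. In view of (\ref{transversal}), Lemma~\ref{linear}(ii) applies to it with $I=\{j+1\}$. So there is $i_0\leq j$ such that $f$, $g$, and the $f_i$ with $i\neq i_0$ form an $a_0$-independent system of $j+1$ functionals. As in Case 1, condition (c) and Lemma~\ref{flat} give $|X'|\ll k^{d-j-1}\prod_{i\neq i_0}M_i$. Combining this with (a), (\ref{cost}), and (\ref{thresholds}), we conclude that
$$|A|\ll\frac{k^dS_{j+1}^t}{M_{i_0}}\leq\frac{k^dS_{j+1}^t}{S_j}=k^{d-\delta}.$$
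All cases are covered, and Theorem~\ref{main} is proved.

\section{Proof of Corollary~\ref{cor}}

If $k\geq k_0(d):=C_d^{1/\delta_d}$, then (\ref{main-1}) gives $|A|\leq k^d<(k+1)^d$, which proves (i). For (ii), let $k$ be the largest number of distinct distances from one of the $n$ points to the others. The points form a locally $k$-distance set, and hence $k\geq(n/C_d)^{1/(d-\delta_d)}$.

\section{Proof of Theorem~\ref{example}}

As in \cite{GeHa}, we make a grid strictly convex by using a few additional coordinates. Ours come from the moment curve.

Put $m:=\lfloor\log_2k\rfloor$, $q:=\lfloor k/m\rfloor+1$, and $b:=\lceil d/(m+2)\rceil$. Since $d\geq3$ and $m\geq1$, we have $0\leq d-2b\leq bm$. Choose a set $\Omega$ of $d-2b$ pairs $(s,i)$ with $1\leq s\leq b$ and $0\leq i<m$. Let $\Gamma$ consist of all arrays $x=(x_{s,i})$ with entries in $\{0,\dots,q-1\}$ that vanish outside $\Omega$. As $b\leq1+\frac{d-1}{m+2}$ and $k/m<q\leq2^{m+1}$, we have
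\begin{equation}\label{count}
|\Gamma|=q^{d-2b}\geq\frac{q^{d-2}}{4^{d-1}}\geq\left(\frac{k}{16\log_2k}\right)^{d-2}.
\end{equation}
We may assume that $|\Gamma|\geq2$. Define the linear functions
$$U_s(x):=\sum_{i=0}^{m-1}q^ix_{s,i},\qquad u_s(x):=U_s(x)+\sum_{l=1}^{b}q^{-ml}U_l(x).$$
The last sum lies in $[0,1)$ and determines $x$. So each $u_s$ is injective on $\Gamma$. Let $\p(x)\in\Rd$ be the point whose coordinates are the numbers $x_{s,i}$ for $(s,i)\in\Omega$, together with $u_s(x)^2$ and $u_s(x)^3$ for $1\leq s\leq b$. For distinct $x,y\in\Gamma$ and $\lambda>0$ put
$$\Delta(x,y):=\max_{s,i}q^i|x_{s,i}-y_{s,i}|,\qquad \vv_{xy}:=\frac{\p(x)-\p(y)}{\Delta(x,y)+\lambda}.$$
The function $\Delta$ takes at most $m(q-1)\leq k$ values, all of them positive integers. By (\ref{count}), it suffices to find $\lambda$ and $\K$ for which all the vectors $\vv_{xy}$ have norm $1$, and to take $A:=\p(\Gamma)$.

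We claim that, for sufficiently small $\lambda$, there are linear functionals $\Phi_{xy}=-\Phi_{yx}$ such that
\begin{equation}\label{exposed}
\Phi_{xy}(\vv_{xy})=1\quad\text{and}\quad\Phi_{xy}(\vv_{zw})<1\quad\text{whenever }(z,w)\neq(x,y).
\end{equation}
Since $\vv_{wz}=-\vv_{zw}$, it is enough to treat one ordering of each pair. So assume that $\Delta(x,y)=L(x)-L(y)$, where $L(z):=q^iz_{s,i}$ for some $(s,i)\in\Omega$. Call an ordered pair $(z,w)$ of distinct arrays {\it tight} if $\Delta(z,w)=L(z)-L(w)$. For a tight pair we have $z_{s,i}>w_{s,i}$ and $\Delta(z,w)<q^{i+1}$. The latter forces $z_{s,l}=w_{s,l}$ for $l>i$. Hence $U_s(z)\geq U_s(w)+1$, and so $u_s(z)>u_s(w)$. In particular, $u_s(x)>u_s(y)$.

Let $\pi$ be the cubic polynomial with $\pi(0)=0$ whose derivative is a positive multiple of $(u_s(x)-\tau)(\tau-u_s(y))$, normalized by $\pi(u_s(x))-\pi(u_s(y))=1$. Its derivative is positive between $u_s(y)$ and $u_s(x)$, and negative outside the closed interval between them. Therefore $\pi(u_s(z))-\pi(u_s(w))<1$ for every tight pair $(z,w)\neq(x,y)$. By the choice of coordinates, there is a linear functional $\Phi_{xy}$ with
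$$\Phi_{xy}(\p(z))=L(z)+\lambda\,\pi(u_s(z))\quad\text{for all }z\in\Gamma.$$
It satisfies (\ref{exposed}) on all tight pairs. For any other pair, $L(z)-L(w)\leq\Delta(z,w)-1$, so the inequality in (\ref{exposed}) holds once $\lambda$ is small enough. Only finitely many conditions on $\lambda$ arise, and the claim follows.

Choose $0<\theta<1$ such that $\Phi_{xy}(\vv_{zw})\leq\theta$ whenever $(z,w)\neq(x,y)$. Let $\chi:\Rr\to[0,\infty)$ be a convex $C^\infty$ function that vanishes on $(-\infty,\theta]$ and has $\chi(1)=1$. Let $\|\cdot\|_2$ be the Euclidean norm, and take $\varepsilon>0$ with $\varepsilon\|\vv_{xy}\|_2^2<1$ for all $x\neq y$. Summing over ordered pairs, put
$$H(\z):=\varepsilon\|\z\|_2^2+\sum_{x\neq y}\left(1-\varepsilon\|\vv_{xy}\|_2^2\right)\chi\big(\Phi_{xy}(\z)\big).$$
The function $H$ is even and $C^\infty$, it vanishes at $\oo$, and its Hessian is at least $2\varepsilon$ times the identity. Hence $\K:=\{\z\mid H(\z)\leq1\}$ is a strictly convex $\oo$-symmetric body with $C^\infty$ boundary. By (\ref{exposed}) and the choice of $\chi$, we have $H(\vv_{xy})=1$, that is, $\|\vv_{xy}\|_{\K}=1$, for all $x\neq y$. This proves Theorem~\ref{example}.

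\begin{thebibliography}{99}

\bibitem{ABS} N. Alon, M. Buci\'c, and L. Sauermann, Unit and distinct distances in typical norms, {\it Geom. Funct. Anal.} {\bf 35} (2025), 1--42.

\bibitem{BKP} I. B\'ar\'any, M. Katchalski, and J. Pach, Quantitative Helly-type theorems, {\it Proc. Amer. Math. Soc.} {\bf 86} (1982), 109--114.

\bibitem{BDN} C. J. Bishop, H. Drillick, and D. Ntalampekos, Falconer's $(K,d)$ distance set conjecture can fail for strictly convex sets $K$ in $\Rd$, {\it Rev. Mat. Iberoam.} {\bf 37} (2021), 1953--1968.

\bibitem{DaGr} L. Danzer and B. Gr\"unbaum, \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H{o}s und von V. L. Klee, {\it Math. Z.} {\bf 79} (1962), 95--99.

\bibitem{Er} P. Erd\H{o}s, On sets of distances of $n$ points, {\it Amer. Math. Monthly} {\bf 53} (1946), 248--250.

\bibitem{Ga} J. Garibaldi, {\it Erd\H{o}s distance problem for convex metrics}, Ph.D. thesis, University of California, Los Angeles, 2004.

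\bibitem{GeHa} B. Gerencs\'er and V. Harangi, Acute sets of exponentially optimal size, {\it Discrete Comput. Geom.} {\bf 62} (2019), 775--780.

\bibitem{Jo} F. John, Extremum problems with inequalities as subsidiary conditions, in: {\it Studies and Essays Presented to R. Courant on his 60th Birthday}, Interscience, New York, 1948, 187--204.

\bibitem{MaSh} L. MacArthur and A. Sheffer, Distinct distances under well-behaved norms, arXiv:2611.29686 (2026).

\bibitem{Mo} L. Moser, On the different distances determined by $n$ points, {\it Amer. Math. Monthly} {\bf 59} (1952), 85--91.

\bibitem{OAI} OpenAI, The higher-dimensional Erd\H{o}s distinct-distances conjecture, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Pe} C. M. Petty, Equilateral sets in Minkowski spaces, {\it Proc. Amer. Math. Soc.} {\bf 29} (1971), 369--374.

\bibitem{Po} A. Polyanskii, Pairwise intersecting homothets of a convex body, {\it Discrete Math.} {\bf 340} (2017), 1950--1956.

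\bibitem{So} P. S. Soltan, Analogues of regular simplexes in normed spaces, {\it Dokl. Akad. Nauk SSSR} {\bf 222} (1975), 1303--1305.

\bibitem{Sw99} K. J. Swanepoel, Cardinalities of $k$-distance sets in Minkowski spaces, {\it Discrete Math.} {\bf 197/198} (1999), 759--767.

\bibitem{Sw18} K. J. Swanepoel, Combinatorial distance geometry in normed spaces, in: {\it New Trends in Intuitive Geometry}, Bolyai Soc. Math. Stud. {\bf 27}, Springer, 2018, 407--458; arXiv:1702.00066.

\bibitem{Sz} L. A. Sz\'ekely, Crossing numbers and hard Erd\H{o}s problems in discrete geometry, {\it Combin. Probab. Comput.} {\bf 6} (1997), 353--358.

\bibitem{Ya} A. C. Yao, On constructing minimum spanning trees in $k$-dimensional spaces and related problems, {\it SIAM J. Comput.} {\bf 11} (1982), 721--736.

\end{thebibliography}

\end{document}
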